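\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Optimal sparsity bound]{The optimal distribution-free sparsity bound for a random quadratic optimization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard quadratic optimization problem (StQP) asks for the minimum of $\bx^TQ\bx$ over the standard simplex. For a random symmetric $n\times n$ matrix $Q$ with i.i.d.\ continuous entries, Chen and Pittel proved that the support size $K_n$ of the solution is likely to be $O(n^{1/2})$, and that it is polylogarithmic or bounded under conditions on the left tail of the entries. We prove that $\pr\{K_n\ge k\}\le C^k/k!$ for all $n$ and $k$, with an absolute constant $C$ and with no condition on the distribution. The same bound holds for $Q=(M+M^T)/2$, where $M$ has i.i.d.\ entries. In both models it is best possible up to the value of $C$. In the first model we also find the limit law of $K_n$ for both families of tails treated by Chen and Pittel. For their tails extending to $-\infty$, the likely support size is at most $2$.
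\end{abstract}

\maketitle

\section{Introduction and main results}

Given a symmetric $n\times n$ matrix $Q$, the standard quadratic optimization problem (StQP), so named by Bomze \cite{Bom}, is
\begin{equation}\label{StQP}
\la^*=\min\{\bx^TQ\bx:\ \bx\in\Delta_n\},\qquad \Delta_n=\{\bx\ge\mathbf 0:\ \be^T\bx=1\},
\end{equation}
where $\be$ is the vector of ones. It contains the maximum clique problem and the problem of testing copositivity, and so it is NP-hard. Random instances, which are often used to test algorithms, tend to have solutions with very few positive components. We determine how far this holds.

Let $K_n$ be the smallest support size of a global minimizer in \eqref{StQP}. Fix a cumulative distribution function (cdf) $G$. Two models have been studied.
\begin{itemize}
\item[] {\bf Model I.} The entries $Q_{ij}$, $i\le j$, are independent with cdf $G$.
\item[] {\bf Model II.} $Q=(M+M^T)/2$, where the $n^2$ entries of $M$ are independent with cdf $G$.
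\end{itemize}
In both models the diagonal entries have cdf $G$. We write $F$ for the cdf of an off-diagonal entry, so $F=G$ in Model I. The abbreviation ``whp'' means with probability tending to $1$ as $n\to\infty$.

Chen, Peng and Zhang \cite{CPZ} proved that in Model I the probability $\pr\{K_n=k\}$ decays exponentially in $k$ if $F$ has a left-bounded support and is concave on it. Chen and Peng \cite{CPe} sharpened these bounds by bringing in the second-order optimality condition. They also showed that $K_n\le2$ whp for the GOE, that is, for Model II with normal entries.

Chen and Pittel \cite{CPi} obtained three results for Model I. First, $K_n=O(n^{1/2})$ whp for every continuous $F$. Second, $\pr\{K_n=k\}$ decays exponentially if $F$ behaves like a power at a finite left endpoint and has a dominatedly varying density. Third, $K_n$ is whp polylogarithmic in $n$ if
\begin{equation}\label{tail}
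F(x)=(c_0+o(1))\,|x|^a\exp(-|x|^b),\quad x\to-\infty,\qquad b,c_0>0,
\end{equation}
with a polynomially small error term. For normal entries their bound is of order $\log^{3/2}n$. They carried the third result over to Model II.

Recently Chen \cite{Ch1} proved that $\pr\{K_n>1\}\sim 2\sqrt{2\pi\log n}/n$ for the GOE. In \cite{Ch2} he studied the graph formed by the entries lying below the smallest diagonal entry $V_1$. For absolutely continuous entries with $n^5\ex[F(V_1)^4]\to0$, its components whp have at most four vertices, and then $K_n\le4$. This condition never holds in Model I, where $n^5\ex[F(V_1)^4]\sim24n$.

Our main result needs no hypothesis on the distribution.

\begin{theorem}\label{A}
There is an absolute constant $C$ such that in both models, for every cdf $G$ and all $n,k\ge1$,
\[
\pr\{K_n\ge k\}\le \frac{C^k}{k!}.
\]
\end{theorem}

\noindent{\bf Notes.} {\bf (i)} So $K_n$ is bounded in probability, and each of its exponential moments is bounded uniformly in $n$ and $G$. The distribution may have atoms or arbitrarily heavy tails, and it may depend on $n$. {\bf (ii)} For continuous $G$, the proof bounds the probability that {\it some} global minimizer has $k$ or more positive components.

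\smallskip
Only the value of $C$ can be improved.

\begin{theorem}\label{B}
There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(1)] In Model I, for all $1\le k\le n$ there is a cdf $G$ such that $\pr\{K_n=k\}\ge c^k/k!$. In Model II the same is true for $n=k$.
\item[(2)] In Model I with the single cdf $F(x)=1-\bigl(1+\log(1+x)\bigr)^{-1}$, $x\ge0$, we have $\lim_{n\to\infty}\pr\{K_n=k\}\ge c^k/k!$ for every $k\ge1$.
\end{itemize}
\end{theorem}

The cdf in (2) is concave, so it belongs to the class considered in \cite{CPZ}.

Theorem \ref{A} reduces the study of $K_n$ to submatrices of bounded size. This lets us find the limit law for both families of tails in \cite{CPi}. Let $N$ be geometric, with $\pr\{N=m\}=2^{-m-1}$ for $m\ge0$. Given $N$, let $U_1,\dots,U_N$ be independent and $[0,1]$-uniform, and let $B$ be an independent $N\times N$ matrix from Model I.

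\begin{theorem}\label{C}
(Left-bounded support.) In Model I, let $F$ be continuous, with $F(0)=0$ and $F(x)>0$ for $x>0$. Suppose that for some $\nu>0$ and every $t>0$ we have $F(tx)/F(x)\to t^\nu$ as $x\downarrow0$. Set $g_j=1-U_j^{1/\nu}$. Then the problem
\begin{equation}\label{limit}
\min\{\by^TB\by-2\bg^T\by:\ \by\in[0,\infty)^N\}
\end{equation}
almost surely has a unique solution $\bY$, and $K_n$ converges in distribution to $1+|\{j:Y_j>0\}|$. The limit equals $1$ with probability $1/2$, and it takes every positive integer value with positive probability.
\end{theorem}

\begin{theorem}\label{D}
(Support extending to $-\infty$.) In Model I, let $F$ be continuous and satisfy \eqref{tail}. Then $K_n\le2$ whp, and
\[
\lim_{n\to\infty}\pr\{K_n=1\}=
\begin{cases}
1/2,&\text{if $b>1$, or $b=1$ and $a>0$},\\[2pt]
\int_0^\infty e^{-2w-\kappa w^2}\,dw,&\text{if $b=1$ and $a=0$},\\[2pt]
0,&\text{if $b<1$, or $b=1$ and $a<0$}.
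\end{cases}
\]
In the middle case $\kappa=\varphi^2/(2c_0)$, where $\varphi=\int e^{-x/2}\,dF(x)$.
\end{theorem}

\noindent{\bf Note.} Shifting all entries by a constant, or multiplying them by a positive constant, does not change the minimizers. So for normal entries $K_n$ is asymptotically uniform on $\{1,2\}$, in contrast with the GOE. For the two-sided exponential distribution, $\kappa=16/9$.

\smallskip
The tail bounds in \cite{CPZ} and \cite{CPi} use one row of the first-order optimality system. We use all $k$ rows of a potential support. Each row contributes a factor of order $k/n$, and together these factors offset the $\binom nk$ choices of the support. Outside a set of $O(\log k)$ indices, we inspect at most three entries per row. Enough entries remain unexposed for the second-order condition to contribute an independent factor $C^k/k!$.

Supports of {\it local} optima of random quadratic forms were studied, with a motivation from genetics, by Kingman \cite{Kin} and Pittel \cite{Pit}. Our argument depends on global optimality and does not address that problem.

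Section \ref{sec:prel} collects the optimality conditions and two probabilistic lemmas. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

For $S\subseteq[n]$, let $Q_S$ be the principal submatrix on $S$, let $\la(S)$ be the optimal value of the StQP for $Q_S$, and let $x(S)=\sum_{i\in S}x_i$. Let $V_1\le\dots\le V_n$ be the ordered diagonal entries, with $V_r=Q_{i_ri_r}$. The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

Call a symmetric matrix {\it conditionally semidefinite} if its quadratic form is nonnegative on all vectors with zero sum. The following first- and second-order conditions are standard; cf.\ \cite{CPZ,CPe}.

\begin{proposition}\label{opt}
Let $\bx$ be a solution of \eqref{StQP} with support $S$. Then
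\begin{itemize}
\item[C.1] $(Q\bx)_j=\la^*\le V_1$ for $j\in S$, and $(Q\bx)_j\ge\la^*$ for $j\notin S$;
\item[C.2] $Q_S$ is conditionally semidefinite.
\end{itemize}
\end{proposition}

We also use the classical copositivity criterion for $2\times2$ matrices: if $\la\le\min(Q_{ii},Q_{jj})$, then
\begin{equation}\label{two}
\la(\{i,j\})<\la\iff Q_{ij}<\la-\sqrt{(Q_{ii}-\la)(Q_{jj}-\la)}.
\end{equation}
Given the diagonal, these events are independent for different pairs. This observation is the basis of Chen's analysis of the GOE \cite[Section 4]{Ch1}.

If two cdfs satisfy $F_1\le LF_2$ for a constant $L$, then
\begin{equation}\label{comp}
\int h\,dF_1\le L\int h\,dF_2\quad\text{for every nonincreasing }h\ge0,
\end{equation}
because each set $\{h>t\}$ is a left half-line, possibly empty or the whole line. An average of two numbers is at least their minimum, so in both models
\begin{equation}\label{F2G}
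F\le2G.
\end{equation}

Let $\rho(m)$ be the probability that an $m\times m$ matrix from the model is conditionally semidefinite, and let $\rho(0)=1$. For Model I the next lemma is due to Chen and Peng \cite{CPe}; see also \cite[Section 2]{CPi}. Model II needs a different argument.

\begin{lemma}\label{second}
There is an absolute constant $D\ge1$ such that $\rho(m)\le D^m/m!$ in both models, for every continuous $G$.
\end{lemma}

\begin{proof}
{\bf Model I.} Conditional semidefiniteness implies $Q_{ij}\le\max(Q_{ii},Q_{jj})$ for all $i\ne j$. This event has probability
\[
m!\int\limits_{0<u_1<\dots<u_m<1}\prod_{j=1}^m u_j^{j-1}\,d\mathbf u=m!\prod_{j=1}^m\frac{2}{j(j+1)}=\frac{2^m}{(m+1)!}.
\]

{\bf Model II.} After a shift, $G(0)=1/2$. Consider the zero-sum vector
\[
(y_0,\dots,y_9)=(3,-1,-1,-1,-1,-1,-1,1,1,1).
\]
Call a sequence of distinct indices $(j_0,\dots,j_9)$ an {\it obstruction} if $M_{j_0j_r}>M_{j_0j_0}$ for $1\le r\le6$, and $y_ry_sM_{j_rj_s}<0$ for all the other ordered pairs $r\ne s$. If, in addition, $M_{j_0j_0}$ is the largest of the ten diagonal entries, then
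\[
\sum_{r,s}y_ry_sM_{j_rj_s}<18M_{j_0j_0}-3\cdot 6M_{j_0j_0}=0,
\]
and $Q$ is not conditionally semidefinite.

Call $(j_1,\dots,j_9)$ {\it good} if it meets the $72$ sign conditions with $r,s\ge1$. This has probability $\gamma=2^{-72}$. Call a set $T$ of size $\ell\ge9$ {\it rich} if at least a fraction $\gamma/2$ of its ordered $9$-tuples of distinct elements are good. Changing one entry changes this fraction by $O(\ell^{-2})$. So, by the bounded differences inequality \cite{McD}, $T$ fails to be rich with probability at most $e^{-c\ell^2}$.

Condition on $M_T$, with $T$ rich, and fix $j\notin T$. We claim that
\begin{equation}\label{noobs}
\pr\{\text{no obstruction has }j_0=j\text{ and }j_1,\dots,j_9\in T\mid M_T\}\le C/\ell.
\end{equation}
The number $Z=|\{i\in T:M_{ji}>M_{jj}\}|$ is uniform on $\{0,\dots,\ell\}$. The number $Z'=|\{i\in T:M_{ji}<0\}|$ is at least $\ell/4$, except with probability at most $e^{-c\ell}$. The ranking of $T$ by the values $M_{ji}$ is uniformly random and independent of $(Z,Z')$.

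Let $q=\lfloor\min(Z/6,\gamma\ell/400)\rfloor$. Form $q$ disjoint $9$-tuples, filling the first six places of each from the top $6q$ ranks and the last three from the bottom $3q$ ranks, in a fixed order. Given the earlier tuples, the next one is uniform among the tuples disjoint from them. The excluded tuples form a fraction at most $81q/\ell\le\gamma/4$ of all tuples. So the next tuple is good with conditional probability at least $\gamma/4$. Independently, its nine entries $M_{j_rj}$ have the required signs with probability $2^{-9}$. When $Z'\ge\ell/4$, the conditions on the entries $M_{jj_r}$ hold by construction. Hence the probability in \eqref{noobs} is at most
\[
e^{-c\ell}+\ex\bigl[(1-2^{-11}\gamma)^q\bigr]\le Ce^{-c\ell}+C\ex\bigl[e^{-cZ}\bigr]\le C/\ell.
\]

Now let $m\ge18$ and $\ell=\lfloor m/2\rfloor$. Suppose $Q$ is conditionally semidefinite, and let $T$ index its $\ell$ smallest diagonal entries. Then $Q_T$ is conditionally semidefinite, and the event in \eqref{noobs} holds for every $j\notin T$. For a fixed set $T$, these $m-\ell$ events are independent given $M_T$. The union bound over $T$ gives
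\[
\rho(m)\le2^m\bigl[e^{-c\ell^2}+\rho(\ell)(C/\ell)^{m-\ell}\bigr].
\]
Since $m!\le\ell!\,(3\ell)^{m-\ell}$ and $m!\,e^{-c\ell^2}$ is bounded, we get $m!\rho(m)\le C_1^m\max\{1,\ell!\rho(\ell)\}$ for an absolute constant $C_1\ge18$. By induction, $m!\rho(m)\le C_1^{2m}$.
\end{proof}

The last lemma is needed only for the limit laws. Let
\[
J=\{j\ne i_1:\ Q_{i_1j}<V_1\}.
\]

\begin{lemma}\label{star}
In Model I with continuous $F$, the triple
\[
\Bigl(|J|,\ \bigl(F(Q_{i_1j})/F(V_1)\bigr)_{j\in J},\ Q_J\Bigr)
\]
converges in distribution to $\bigl(N,(U_j)_{j\le N},B\bigr)$.
\end{lemma}

\begin{proof}
The $n$ diagonal entries and the $n-1$ off-diagonal entries of row $i_1$ are i.i.d. We have $|J|\ge m$ exactly when the $m$ smallest of them are all off-diagonal, and the probability of this tends to $2^{-m}$. Given $i_1$, $V_1$ and $J$, the ratios and the upper-triangular entries of $Q_J$ are independent. The ratios are uniform, and the off-diagonal entries have cdf $F$. The diagonal entries have the law $F$ conditioned on exceeding $V_1$, and $F(V_1)\to0$ in probability.
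\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Arbitrary distributions}

Assume for now that $G$, and hence $F$, is continuous. Fix $2\le k\le n/2$ and a parameter $s\in[k,n)$. Set
\begin{equation}\label{peps}
p=\frac sn,\qquad \eps=\frac s{n^2},\qquad\text{so that}\quad k\eps\le p^2\le p.
\end{equation}

We begin by choosing a level that the optimal value is unlikely to exceed. Pick $\tau$ with $G(\tau)=p$. For $\la\le\tau$, writing $\vee$ for the maximum, define
\[
\psi_\la(\alpha,\beta)=F\Bigl(\la-\sqrt{(\alpha\vee\tau-\la)(\beta\vee\tau-\la)}\Bigr),\qquad
\theta(\la)=\iint\psi_\la\,dG\,dG.
\]
The function $\psi_\la$ is nonincreasing in each argument. The function $\theta$ is continuous and tends to $0$ as $\la\to-\infty$. If $\theta(\tau)\le\eps$, put $\la_s=\tau$. Otherwise pick $\la_s<\tau$ with $\theta(\la_s)=\eps$.

\begin{lemma}\label{level}
If $R\subseteq[n]$ and $|R|\ge n/2$, then $\pr\{\la(R)>\la_s\}\le Ce^{-cs}$.
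\end{lemma}

\begin{proof}
If $\la_s=\tau$, the event forces all diagonal entries of $Q_R$ to exceed $\tau$. This has probability $(1-p)^{|R|}\le e^{-s/2}$.

Now let $\theta(\la_s)=\eps$. Take disjoint sets $R_1,R_2\subseteq R$ of size $m=\lfloor|R|/2\rfloor\ge n/6$. By the Chernoff bound, except with probability at most
\[
2\sum_{r\ge0}\exp(-2^rmp/8)\le Ce^{-cs},
\]
each of the two sets contains at least $2^{r-1}mp$ indices $i$ with $G(Q_{ii})<2^rp$, for every $r\ge0$ with $2^rp\le1$. Condition on such a diagonal. For every $t\ge\tau$, each set then contains at least $mG(t)/4$ indices with $Q_{ii}\le t$. Apply \eqref{comp} in each argument of $\psi_{\la_s}$, comparing the law of $Q_{ii}\vee\tau$ with its empirical distributions on $R_1$ and $R_2$. We obtain
\[
\sum_{i\in R_1,\,j\in R_2}\psi_{\la_s}(Q_{ii},Q_{jj})\ge\frac{m^2\eps}{16}\ge\frac s{576}.
\]
Raising the diagonal entries to $Q_{ii}\vee\tau$ can only increase $\la(\{i,j\})$. So, by \eqref{two}, a pair has $\la(\{i,j\})<\la_s$ with conditional probability at least $\psi_{\la_s}(Q_{ii},Q_{jj})$. These events are conditionally independent, and the probability that none occurs is at most $e^{-s/576}$.
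\end{proof}

Put $A_{ij}=Q_{ij}-\la_s$. A {\it position} is an unordered pair $\sigma=\{i,j\}$, with $i=j$ allowed. Entries in distinct positions are independent. Call $\sigma$ {\it low} if $Q_\sigma\le\tau$; every position with $A_\sigma\le0$ is low. Let $H$ be the graph on $[n]$, possibly with loops, whose edges are the low positions. A loop counts as a cycle.

Call a triple $(\sigma_0,\sigma_1,\sigma_2)$ of distinct positions {\it critical} if $\sigma_0$ is off-diagonal, $\sigma_1$ and $\sigma_2$ are not low, and
\[
A_{\sigma_0}\le-\sqrt{A_{\sigma_1}A_{\sigma_2}}.
\]
Then $\sigma_0$ is low. This is essentially the inequality in \eqref{two}, except that $\sigma_1$ and $\sigma_2$ may lie anywhere in the matrix. By \eqref{comp}, \eqref{F2G} and $\theta(\la_s)\le\eps$, for fixed positions we have
\begin{equation}\label{basic}
\pr\{\sigma\text{ is low}\}\le2p,\qquad \pr\{(\sigma_0,\sigma_1,\sigma_2)\text{ is critical}\}\le4\eps.
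\end{equation}

Call a set $W\subseteq[n]$ {\it anchored} if the vertex set of every component of the induced graph $H[W]$ contains either a cycle of $H$ or all three positions of a critical triple. A union of anchored sets is anchored.

\begin{lemma}\label{anchorprob}
A fixed set of size $u$ is anchored with probability at most $(4u^5p)^u$.
\end{lemma}

\begin{proof}
Suppose that a set of size $m$ is anchored and induces a connected graph. If this graph is not a tree, the set contains $m$ low positions. If it is a tree, the set contains a critical triple and $m-2$ further low positions, namely the edges other than $\sigma_0$. By \eqref{basic} and $\eps\le p^2$, the probability of one of these outcomes is at most
\[
m^{2m}(2p)^m+m^{2m+2}\cdot4\eps\,(2p)^{m-2}\le(4m^4p)^m.
\]
Multiply these bounds over the components, and sum over the at most $u^u$ partitions of the set.
\end{proof}

Fix $S\subseteq[n]$ with $|S|=k$. Let $\mathcal E_s(S)$ be the event that $\la(S)\le\la_s$ and the StQP for $Q_S$ has a solution $\bx$ with all $k$ components positive. This event depends only on $Q_S$. The next two lemmas are deterministic, and in them we assume that $\mathcal E_s(S)$ holds.

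Let $j\in S$. By C.1 for $Q_S$, we have $(Q_S\bx)_j=\la(S)\le Q_{jj}$. So the smallest entry in row $j$ of $Q_S$ is attained in some column $\pi(j)\ne j$. Put
\[
w_j=-A_{j\pi(j)},\qquad \Gamma(j)=\{i\in S:\ \{i,j\}\text{ is low}\}.
\]
Since $(A_S\bx)_j\le0$, we have $w_j\ge0$, $\pi(j)\in\Gamma(j)$, and
\begin{equation}\label{row}
\sum_{i\in S\setminus\Gamma(j)}A_{ji}x_i\le w_j\,x(\Gamma(j)).
\end{equation}
Every term on the left is positive.

\begin{lemma}\label{anchor}
Every $v\in S$ lies in an anchored subset of $S$ of size at most $37$.
\end{lemma}

\begin{proof}
Let $R$ be the ball of radius $6$ about $v$ in $H[S]$. Fix a breadth-first spanning tree of $H[R]$ rooted at $v$. If $H[R]$ has an edge or a loop outside this tree, take the tree paths from $v$ to its ends. If $R$ contains a critical triple, take the tree paths from $v$ to the at most six indices in it. In either case we get the required set. So suppose that $H[R]$ is a tree and that $R$ contains no critical triple. We derive a contradiction.

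{\bf (i)} Suppose that some vertex is at distance $6$ from $v$, and let $v=v_0,v_1,\dots,v_6$ be the path to it. Let $z$ maximize $x_z$ over $R$. Take $j\in\{v_1,v_2,v_5\}$, so that $\Gamma(j)\subseteq R$. Since $j\notin\Gamma(j)$, \eqref{row} gives $w_j>0$. At most one $i\in R\setminus\Gamma(j)$ has $A_{ji}\le w_j$, because two such entries would form a critical triple with $\{j,\pi(j)\}$. So the left side of \eqref{row} is at least $w_j\bigl(x(R)-x(\Gamma(j))-x_z\bigr)$, and therefore
\[
x(\Gamma(j))\ge\tfrac12\,x(R\setminus\{z\}).
\]
No two of $v_1,v_2,v_5$ are at distance $2$ in the tree, so their neighborhoods are pairwise disjoint. Two of these neighborhoods avoid $z$, and by the last inequality they cover $R\setminus\{z\}$. But the third has at least two elements, a contradiction.

{\bf (ii)} Otherwise $H[R]$ is a whole component of $H[S]$. Choose an edge $\{i,j\}$ of it with the smallest $A_{ij}$. Then $w_i=w_j=-A_{ij}=:w$. The sets $\Gamma(i)$ and $\Gamma(j)$ are nonempty and disjoint. Let $i'$ minimize $A_{ii'}$ over $\Gamma(j)$, and let $j'$ minimize $A_{jj'}$ over $\Gamma(i)$. The positions $\{i,i'\}\subseteq\Gamma(j)$ and $\{j,j'\}\subseteq\Gamma(i)$ are distinct and not low. By \eqref{row},
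\[
A_{ii'}\,x(\Gamma(j))\le w\,x(\Gamma(i)),\qquad A_{jj'}\,x(\Gamma(i))\le w\,x(\Gamma(j)).
\]
Multiplying, we get $A_{ii'}A_{jj'}\le w^2$. So the triple $(\{i,j\},\{i,i'\},\{j,j'\})$ is critical, a contradiction.
\end{proof}

Say that a pair of distinct columns $i,i'\in S$ {\it serves} the row $j\in S$ if one of the positions $\{j,i\}$, $\{j,i'\}$ is low, or if $\max(A_{ji},A_{ji'})\le w_j$. Let $t=\lfloor\log_2k\rfloor+1$.

\begin{lemma}\label{serve}
There are pairs $P_1,\dots,P_t\subseteq S$ and a map $r:S\to[t]$ such that $P_{r(j)}$ serves $j$ for every $j\in S$, and $\sum_{j\in S}r(j)\le2k$.
\end{lemma}

\begin{proof}
Give the pair $\{i,i'\}$ the weight $x_ix_{i'}$. Fix $j$, and let $R=\{i\in S\setminus\Gamma(j):A_{ji}>w_j\}$. By \eqref{row}, $x(R)\le x(\Gamma(j))$; if $w_j=0$, then \eqref{row} forces $R=\emptyset$. A pair that does not serve $j$ avoids $\Gamma(j)$ and meets $R$. The total weight of such pairs is at most
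\[
x(R)\bigl(1-x(\Gamma(j))\bigr)\le x(\Gamma(j))\bigl(1-x(\Gamma(j))\bigr).
\]
The right side is the total weight of the pairs with exactly one element in $\Gamma(j)$, and all of these serve $j$. So the pairs serving $j$ carry at least half of the total weight.

We finish with the usual greedy covering argument. By averaging, for every set of rows some pair serves at least half of them. Choose $P_1,P_2,\dots$ in turn, each serving at least half of the rows not yet served. Let $r(j)$ be the first step at which $j$ is served. At most $k2^{-m}$ rows have $r(j)>m$, so $r(j)\le t$ and $\sum_jr(j)\le2k$.
\end{proof}

\begin{lemma}\label{oneset}
$\pr\{\mathcal E_s(S)\}\le (Cs/n)^k/k!$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E_s(S)$ holds, and take $P_1,\dots,P_t$ and $r$ from Lemma \ref{serve}. By Lemma \ref{anchor}, these pairs lie in an anchored set $W\subseteq S$ of size $u\le74t$. Let $T=S\setminus W$. For $j\in T$ with $P_{r(j)}=\{i,i'\}$, put
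\[
\sigma_0(j)=\{j,\pi(j)\},\qquad \sigma_1(j)=\{j,i\},\qquad \sigma_2(j)=\{j,i'\}.
\]
Say that $j$ has type 1 if $\sigma_1(j)$ or $\sigma_2(j)$ is low. For every other $j\in T$, the triple $(\sigma_0(j),\sigma_1(j),\sigma_2(j))$ is critical. Call two of these other rows $j<j'$ twins if $\pi(j)=j'$ and $\pi(j')=j$, and in that case give $j$ type 3 and $j'$ type 4. The remaining rows of $T$ have type 2. Let $n_1,\dots,n_4$ count the rows of each type. Then $n_3=n_4$ and $u+n_1+n_2+2n_3=k$.

We record the pairs $P_1,\dots,P_t$, the set $W$, the map $r$, the types, and the values $\pi(j)$ for rows of types 2 and 3. The record specifies the positions $\sigma_1(j),\sigma_2(j)$ for rows of type 1, and $\sigma_0(j),\sigma_1(j),\sigma_2(j)$ for rows of types 2 and 3. None of these positions lies within $W$. They are all distinct: a position specified for two rows $j,j'\in T$ would be $\sigma_0(j)=\sigma_0(j')$, so $j$ and $j'$ would be twins, and one of them would have type 4.

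The specified positions that lie within $T$ have the form $\{j,\pi(j)\}$. They form a loopless graph in which every subgraph has at most as many edges as vertices. Every subgraph thus has a vertex of degree at most $2$, and the graph is $3$-colorable. For each record fix color classes $T_1,T_2,T_3$, some of which may be empty.

Now fix a record that can arise in this way. Whenever it arises, all of the following events occur:
\begin{itemize}
\item $W$ is anchored;
\item for each $j$ of type 1, $\sigma_1(j)$ or $\sigma_2(j)$ is low;
\item for each $j$ of type 2 or 3, the specified triple is critical;
\item $Q_{T_1}$, $Q_{T_2}$ and $Q_{T_3}$ are conditionally semidefinite (by C.2).
\end{itemize}
These events depend on fixed, pairwise disjoint sets of positions, so they are independent. By Lemma \ref{second} and the multinomial theorem,
\begin{equation}\label{three}
\rho(|T_1|)\,\rho(|T_2|)\,\rho(|T_3|)\le\frac{(3D)^k}{(k-u)!}\le\frac{(3D)^kk^u}{k!}.
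\end{equation}
So, by Lemma \ref{anchorprob} and \eqref{basic}, the record arises with probability at most
\[
(4u^5p)^u\,(4p)^{n_1}\,(4\eps)^{n_2+n_3}\,\frac{(3D)^kk^u}{k!}.
\]

Sum first over the at most $k^{n_2+n_3}$ choices of the values $\pi(j)$. By \eqref{peps}, $(4k\eps)^{n_2+n_3}\le(4p)^{n_2+2n_3}$, so this sum is at most $k^{6u}(12Dp)^k/k!$. There are at most $k^{2t}$ choices of the pairs, $2^k$ choices of $W$, $\binom{2k}k\le4^k$ choices of $r$, and $4^k$ choices of the types. Hence
\[
\pr\{\mathcal E_s(S)\}\le k^{446t}\,\frac{(384Dp)^k}{k!}.
\]
Finally, $k^{446t}=\exp(O(\log^2k))\le C^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G$ be continuous, and let $q_k$ be the probability that some global minimizer has support size exactly $k$. We show that $q_k\le C^k/k!$. This is trivial for $k=1$. For $k>n/2$, C.2 and Lemma \ref{second} give $q_k\le\binom nk\rho(k)\le(4D)^k/k!$.

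Let $2\le k\le n/2$ and $m_0=\lceil n/k\rceil$. For $1\le m<m_0$ the event $\mathcal E_{mk}(S)$ has been defined. Let $\mathcal E_{m_0k}(S)$ be the event that $Q_S$ is conditionally semidefinite. Since $m_0k\ge n$, Lemma \ref{second} shows that the bound of Lemma \ref{oneset} holds for this event too.

Suppose that $S$ is the support of a global minimizer and $|S|=k$. Let $m<m_0$ be the least positive integer with $\la^*\le\la_{mk}$, and let $m=m_0$ if there is none. Then $\mathcal E_{mk}(S)$ holds. If $m\ge2$, then also
\[
\la([n]\setminus S)\ge\la^*>\la_{(m-1)k}.
\]
For fixed $S$, the variable $\la([n]\setminus S)$ is independent of $Q_S$. So Lemmas \ref{level} and \ref{oneset} give
\[
q_k\le\binom nk\sum_{m\ge1}\frac{(Cmk/n)^k}{k!}\,Ce^{-c(m-1)k}
\le\frac{C\,(Ce)^k}{k!}\Bigl(\sum_{m\ge1}me^{-c(m-1)}\Bigr)^k,
\]
which has the required form. Summing, $\pr\{K_n\ge k\}\le\sum_{j\ge k}C^j/j!\le e^CC^k/k!$.

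Now let $G$ be arbitrary. Add to each of the underlying independent entries $\delta$ times an independent $[0,1]$-uniform variable. This gives a matrix $Q^\delta$ from the same model with a continuous cdf, and $Q^\delta\to Q$ as $\delta\to0$. A limit of minimizers with fewer than $k$ positive components is again such a minimizer. So the set of matrices with $K_n\ge k$ is open, and by Fatou's lemma
\[
\pr\{K_n(Q)\ge k\}\le\liminf_{\delta\to0}\pr\{K_n(Q^\delta)\ge k\}.\qedhere
\]
\end{proof}

\noindent{\bf Note.} For large $k$, one of the classes in \eqref{three} has at least $k/4$ elements. So for continuous $G$ the same proof gives $q_k\le C^k\rho(\lceil k/4\rceil)$ for large $k$. Any better bound on $\rho$ for a particular distribution thus transfers to $K_n$, uniformly in $n$.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $L=4n$, $p=k/(4n)$ and $q=1/(4k)$. In Model I, let the entries take the values $0,1,L,L^2$ with probabilities $p,\,p,\,1-2p-q,\,q$. For $v\in[n]$ and a set $I\not\ni v$ of size $k-1$, consider the event that
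\begin{itemize}
\item $Q_{vv}=1$, and $Q_{vj}=0$, $Q_{jj}=L^2$ for $j\in I$;
\item $Q_{ij}\le L$ for distinct $i,j\in I$;
\item $Q_{vj}\ge L$ and $Q_{jj}\ge L$ for $j\notin I\cup\{v\}$.
\end{itemize}
On this event let $\bx$ be a minimizer, with support $S$. For $j\in S$ we have $Q_{jj}x_j\le(Q\bx)_j\le1$. So $x_j\le1/L$ for all $j\ne v$, whence $x_v\ge3/4$ and $\la^*\ge9/16$. If $j\notin I\cup\{v\}$, then $(Q\bx)_j\ge3L/4>1$, so $j\notin S$. Also $x_j\le L^{-2}$ for $j\in I$. If some $i\in I$ had $x_i=0$, we would get $(Q\bx)_i\le nL\cdot L^{-2}=1/4<\la^*$, contrary to C.1. Thus $S=I\cup\{v\}$.

The events are disjoint for different $(v,I)$. Their total probability is
\[
k\binom nk\,p^kq^{k-1}(1-q)^{\binom{k-1}2}(1-2p)^{2(n-k)}\ge(16k)^{-k}e^{-3k}\ge\frac{c^k}{k!}.
\]

In Model II with $n=k$, let an entry be $1$ with probability $1/(2k)$ and $0$ otherwise. Then $M$ is the identity matrix with probability at least $(2ek)^{-k}$, and in that case $K_k=k$.
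\end{proof}

In the rest of this section we work in Model I with a fixed $F$, and constants may depend on $F$. Let $\bx$ be a sparsest minimizer, $S$ its support, and $v$ the index of its largest component. By Theorem \ref{A}, it suffices to prove each whp statement on the event $\{|S|\le k\}$, for an arbitrary fixed $k$. We do so without further mention. The symbols $O_p$ and $o_p$ refer to boundedness and convergence in probability.

\subsection{Supports bounded on the left}

\begin{proof}[Proof of Theorem \ref{C}]
{\bf (i)} {\it The limit problem.} The entries of $B$ are positive, so \eqref{limit} has a solution. Almost surely every $B_I$ is nonsingular: by induction, $\det B_I$ is a nonconstant affine function of the last diagonal entry. A solution with support $I$ equals $B_I^{-1}\bg_I$ on $I$, and its value is $-\bg_I^TB_I^{-1}\bg_I$. Given $B$, these values are different polynomials in $\bg$ for different $I$, and $\bg$ has a density. So $\bY$ is almost surely unique. Likewise, almost surely $g_j\ne\sum_{i\in I}B_{ji}(B_I^{-1}\bg_I)_i$ for all $I$ and $j\notin I$. Therefore
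\begin{equation}\label{strict}
(B\bY)_j=g_j\ \text{ if }Y_j>0,\qquad (B\bY)_j>g_j\ \text{ if }Y_j=0.
\end{equation}
If $(B',\bg')\to(B,\bg)$, the solutions of the perturbed problems stay bounded, and so they converge to $\bY$. By \eqref{strict} and the first-order condition, they eventually have the same support as $\bY$.

{\bf (ii)} {\it Locating the support.} The entries of $Q$ are nonnegative, so C.1 gives
\begin{equation}\label{pos}
Q_{vj}\le V_1/x_v\le kV_1,\qquad Q_{jj}x_j\le V_1\qquad(j\in S).
\end{equation}
By regular variation, $nF(kV_1)=O_p(1)$. For fixed $s,\beta>0$, the expected number of ordered pairs $i\ne j$ with $F(Q_{ii})\le s/n$, $F(Q_{ij})\le s/n$ and $Q_{jj}\le\beta$ is at most $s^2F(\beta)$. This tends to $0$ with $\beta$. Hence the entries $Q_{jj}$, $j\in S\setminus\{v\}$, are bounded away from zero in probability, and \eqref{pos} yields $1-x_v=O_p(V_1)=o_p(1)$.

Using \eqref{pos} again, $F(Q_{vj})\le(1+o_p(1))F(V_1)$ for all $j\in S$, including $j=v$. The ratio $F(V_1)/F(V_2)$ is uniform on $[0,1]$, so $v=i_1$ whp. The expected number of $j\ne i_1$ with $F(V_1)\le F(Q_{i_1j})\le(1+\delta)F(V_1)$ is at most $\delta$. So whp $S\subseteq\{i_1\}\cup J$.

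{\bf (iii)} {\it Rescaling.} Parametrize the face spanned by $\{i_1\}\cup J$ by putting mass $V_1y_j$ on $j\in J$, where $\by\ge\mathbf 0$ and $\be^T\by\le1/V_1$. Put
\[
g'_j=1-Q_{i_1j}/V_1,\qquad B'_{ij}=Q_{ij}+V_1(g'_i+g'_j-1)\qquad(i,j\in J).
\]
Direct expansion shows that on this face the objective equals
\[
V_1+V_1^2\bigl(\by^TB'\by-2\,{\bg'}^T\by\bigr).
\]
By Lemma \ref{star} and regular variation, $(|J|,\bg',B',V_1)$ converges in distribution to $(N,\bg,B,0)$. By Skorokhod's theorem we may take this convergence to be almost sure. The constraint $\be^T\by\le1/V_1$ is then eventually inactive, and (i) gives the stated limit of $K_n$.

{\bf (iv)} {\it Values of the limit.} Since all $g_j>0$, the support of $\bY$ is empty exactly when $N=0$, which has probability $1/2$. Now suppose that $N=m\ge1$ and that, for some $d>0$,
\begin{equation}\label{full}
g_j\ge1/2,\qquad B_{jj}\ge d,\qquad B_{ij}\le d/(4m)\qquad\text{for all $j$ and all $i\ne j$}.
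\end{equation}
By \eqref{strict}, every $Y_j\le1/d$. If $Y_i=0$, then $(B\bY)_i\le1/4<g_i$, contrary to \eqref{strict}. So $\bY$ has $m$ positive components. The event \eqref{full} has positive probability whenever $F(d)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Theorem \ref{C} applies with $\nu=1$. Let $m=k-1$ and $d=e^{m-1}-1$, so that $F(d)=1-1/m$. For large $m$ we have $d/(4m)\ge e^{m/2-1}-1$, and so $F(d/(4m))\ge1-2/m$. The probability that $N=m$ and \eqref{full} holds is then at least
\[
2^{-2m-1}\,m^{-m}\,(1-2/m)^{\binom m2}\ge c^k/k!.
\]
For each of the finitely many remaining $k$ the limit is positive, so it suffices to decrease $c$.
\end{proof}

\subsection{Supports unbounded on the left}

Here the shape of the solution is governed by a deterministic extremal problem. Let $\mu=\max(1,2^{1/b-1})$.

\begin{lemma}\label{extremal}
Let $\by\in\Delta_m$ satisfy $y_1\ge y_2\ge\cdots$. Let $z$ be a symmetric nonnegative $m\times m$ matrix such that
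\begin{equation}\label{budget}
\sum_{i,j\in T,\ i\le j}z_{ij}^b\le|T|\qquad\text{for all }T\subseteq[m].
\end{equation}
Then $\by^Tz\by\le\mu$. Equality is possible only in the following two cases:
\begin{itemize}
\item[(V)] $b\ge1$, $y_1=1$ and $z_{11}=1$;
\item[(E)] $b\le1$, $y_1=y_2=1/2$ and $z_{12}^b=2$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. Put $u_{ij}=z_{ij}^b$ and $c_j=\sum_{i\le j}u_{ij}$. By \eqref{budget}, $c_1+\dots+c_j\le j$. Let $a_1=\max(y_1^2,2y_1y_2)$, and let $a_j=2y_1y_j$ for $j\ge2$. The sequence $a_j$ is nonincreasing, so summation by parts gives
\[
\by^Tu\by\le\sum_jc_ja_j\le\sum_ja_j=\max(y_1^2,2y_1y_2)+2y_1(1-y_1).
\]
The right side is either $1-(1-y_1)^2$ or at most $4y_1(1-y_1)$. So $\by^Tu\by\le1$, and equality requires $y_1=1$ or $y_1=y_2=1/2$. In the first case equality means $u_{11}=1$. In the second it means $(u_{11}+u_{22})/4+u_{12}/2=1$, and then \eqref{budget} forces $u_{12}=2$.

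If $b\ge1$, Jensen's inequality gives $\by^Tz\by\le(\by^Tu\by)^{1/b}$. If $b\le1$, then $u_{ij}\le2$ gives $\by^Tz\by\le2^{1/b-1}\by^Tu\by$. Thus $\by^Tz\by\le\mu$, with equality only in one of the two cases just found. In these cases $\by^Tz\by$ equals $1$ and $2^{1/b-1}$, respectively, which gives the restrictions on $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Write $\alpha^-=\max(-\alpha,0)$. Let $\Lambda=(\log n)^{1/b}$ and $z_{ij}=Q_{ij}^-/\Lambda$. By \eqref{tail}, $\ex\exp\bigl(\vartheta(Q_{ij}^-)^b\bigr)<\infty$ for every $\vartheta<1$. Markov's inequality, with $\vartheta$ close to $1$, shows that for fixed $T$ and $\delta>0$ the sum in \eqref{budget} exceeds $|T|+\delta$ with probability $o(n^{-|T|})$. So whp \eqref{budget} holds up to an additive $o(1)$ for all $T\subseteq[n]$ with $|T|\le k$.

We have $V_1=-(1+o_p(1))\Lambda$. The smallest off-diagonal entry is $-(2^{1/b}+o_p(1))\Lambda$, and the two diagonal entries in its row and column are $O_p(1)$. Testing the best vertex and the midpoint of that edge, we get $-\la^*/\Lambda\ge\mu-o_p(1)$. So, by C.1, whp
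\begin{equation}\label{zrow}
(z\bx)_j\ge\mu-o(1)\qquad(j\in S),
\end{equation}
and hence $\bx^Tz\bx\ge\mu-o(1)$. By Lemma \ref{extremal} and compactness, whp the pair $(\bx_S,z_S)$ is, after relabeling, within $o(1)$ of case (V) or of case (E).

{\bf (i)} {\it Case} (E). Here $b\le1$, and there are $v,v'\in S$ with $x_v,x_{v'}=1/2+o(1)$ and $z_{vv'}^b=2+o(1)$. A third index $j\in S$ would have $z_{vj}+z_{v'j}\ge2-o(1)$, by \eqref{zrow}. But \eqref{budget} for $\{v,v',j\}$ gives $(z_{vj}+z_{v'j})^b\le z_{vj}^b+z_{v'j}^b\le1+o(1)$. Hence $K_n=2$. By \eqref{budget} we also have $z_{vv},z_{v'v'}=o(1)$.

{\bf (ii)} {\it Case} (V). Here $b\ge1$, $z_{vv}=1+o(1)$, and $\delta:=1-x_v=o(1)$. Put $h=\Lambda^{1-b}$. By \eqref{tail}, uniformly for $-3\Lambda\le y\le y'\le-\Lambda/2$,
\begin{equation}\label{scale}
c\,\frac{y'-y}h-o(1)\le\log\frac{F(y')}{F(y)}\le C\,\frac{y'-y}h+o(1).
\end{equation}
Whp no entry of $Q$ is below $-3\Lambda$.

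We first show that whp $v=i_1$. Let $R_r$ be the smallest off-diagonal entry in row $i_r$, and fix $\eta\in(0,1/2)$. Consider the inequalities
\begin{equation}\label{typical}
nF(V_1)\le\frac1\eta,\qquad nF(R_r)\ge\frac\eta{r^2},\qquad \frac{F(V_r)}{F(V_1)}\ge r^\eta\qquad(2\le r\le n).
\end{equation}
The ratio $F(V_1)/F(V_r)$ is distributed as the minimum of $r-1$ independent uniform variables. So \eqref{typical} fails with probability at most $2\eta+\sum_{r\ge2}(1-r^{-\eta})^{r-1}$, which tends to $0$ with $\eta$ by dominated convergence.

Suppose that \eqref{typical} holds and that $v=i_r$ with $r\ge2$. By C.1, $V_1\ge(Q\bx)_v\ge(1-\delta)V_r+\delta R_r$, that is,
\[
0<(1-\delta)(V_r-V_1)\le\delta\,(V_1-R_r).
\]
For large $n$, \eqref{scale} and \eqref{typical} give $V_r-V_1\ge c\eta h\log r$ and $V_1-R_r\le Ch\log(r/\eta)$. So $\delta$ is bounded below by a positive constant that does not depend on $r$ or $n$. This contradicts $\delta=o(1)$. Letting $\eta\to0$, we conclude that whp $v=i_1$ in case (V).

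By \eqref{zrow}, $z_{vj}\ge1-o(1)$ for every $j\in S$. Then \eqref{budget} with $T=S$ gives $z_{ij}=o(1)$ for $i,j\in S\setminus\{v\}$. So for $j\in S\setminus\{v\}$ we have $V_1\ge(Q\bx)_j\ge(1-\delta)Q_{vj}-\delta\cdot o(\Lambda)$, and therefore
\[
(1-\delta)(V_1-Q_{vj})\ge(1-o(1))\,\delta\Lambda.
\]
It follows that $S\setminus\{v\}\subseteq J$. By Lemma \ref{star} and \eqref{scale}, $V_1-Q_{vj}=O_p(h)$ uniformly over $j\in J$, so $\delta=O_p(h/\Lambda)$. If $S\setminus\{v\}$ contained two indices $i\ne j$, then $(Q\bx)_i=(Q\bx)_j$ would give
\[
(1-\delta)\,|Q_{vi}-Q_{vj}|\le2\delta\max_{l,l'\in J}|Q_{ll'}|=o_p(h),
\]
since the entries of $Q_J$ are $O_p(1)$. But by Lemma \ref{star} and \eqref{scale}, the numbers $|Q_{vi}-Q_{vj}|/h$, for distinct $i,j\in J$, are bounded away from zero in probability. So in case (V), whp $K_n\le2$, and $K_n=1$ if $J=\emptyset$.

Together, (i) and (ii) show that $K_n\le2$ whp. By C.1, $K_n=1$ always implies $J=\emptyset$. For $b>1$ only case (V) occurs, so $\pr\{K_n=1\}=\pr\{J=\emptyset\}+o(1)\to1/2$. For $b<1$ only case (E) occurs, so $K_n=2$ whp.

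{\bf (iii)} {\it The limit for $b=1$.} Let $y=-V_1=(1+o_p(1))\log n$ and $I=\{i:Q_{ii}\ge-y/2\}$. Whp $i_1\notin I$. Let $\mathcal A$ be the event that $J=\emptyset$ and $\la(\{i,j\})\ge V_1$ for all distinct $i,j\in I$. If $K_n=1$, then $\mathcal A$ holds. Conversely, in case (E) we have $S\subseteq I$ and $\la(S)<V_1$, by (i), so $\mathcal A$ fails. Thus on $\mathcal A$ we are whp in case (V), where $J=\emptyset$ gives $K_n=1$. Hence $\pr\{K_n=1\}=\pr\{\mathcal A\}+o(1)$.

For $\alpha,\beta\ge-y/2$ put
\[
f_y(\alpha,\beta)=F\Bigl(-y-\sqrt{(y+\alpha)(y+\beta)}\Bigr)\Big/F(-2y),
\]
and let $f_y=0$ elsewhere. By \eqref{two}, when $y>0$ the conditional probability of $\mathcal A$ given the diagonal is
\begin{equation}\label{product}
\bigl(1-F(-y)\bigr)^{n-1}\prod_{i<j}\bigl(1-F(-2y)f_y(Q_{ii},Q_{jj})\bigr).
\end{equation}
By \eqref{tail}, $f_y(\alpha,\beta)\to e^{-(\alpha+\beta)/2}$ locally uniformly as $y\to\infty$. Since $\sqrt{1-u}\ge1-0.6u$ on $[0,1/2]$, the square root in $f_y$ is at least $y-0.6(\alpha^-+\beta^-)$. So $f_y(\alpha,\beta)\le Ce^{0.6(\alpha^-+\beta^-)}$ for large $y$, and this bound is integrable with respect to $dF\,dF$. Truncation to a compact set and the law of large numbers give
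\[
\sum_{i<j}f_y(Q_{ii},Q_{jj})=(1+o_p(1))\,n^2\varphi^2/2.
\]
Also $F(-2y)\sim2^aF(-y)^2/(c_0y^a)$. Every subtracted term in \eqref{product} is at most $F(-y)=o_p(1)$. So, with $W_n=nF(V_1)$, the expression \eqref{product} equals
\[
\exp\left(-(1+o_p(1))\left[W_n+\frac{2^{a-1}\varphi^2}{c_0(\log n)^a}\,W_n^2\right]\right).
\]
The variable $W_n$ converges in distribution to a standard exponential. Taking expectations, we obtain the limits $1/2$, $\int_0^\infty e^{-2w-\kappa w^2}dw$ and $0$ for $a>0$, $a=0$ and $a<0$, respectively.
\end{proof}

\section{Conclusion}\label{sec:concl}

By Theorems \ref{A} and \ref{B}, in each of the two models
\[
\sup_{n,\,G}\pr\{K_n\ge k\}=\exp\bigl(-k\log k+O(k)\bigr).
\]
In particular, a search through the faces with at most $k$ vertices, of which there are polynomially many for fixed $k$, finds the global minimum with probability at least $1-C^k/k!$. No choice of the entry distribution produces test instances whose sparsest solutions are likely to be large.

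Our value of $C$ is very large, and we have not determined the best constant in the $O(k)$ term. We have also not treated limit laws in Model II, where the normal case is settled in \cite{Ch1}. Finally, the proof of Lemma \ref{oneset} relies on independence of the entries. The sample covariance matrices of portfolio selection, proposed for study in \cite{CPi}, would need a different argument.

\end{document}
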